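\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\pcd}{\mathrm P(\cc^d)}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A direct proof for randomized quantum trajectories]{A direct proof of geometric ergodicity\\ for randomized quantum trajectories}
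\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Benoist, Lill and Vogel showed that the quantum trajectory of an irreducible channel, under a non-singular randomization of the probe basis, purifies and converges exponentially fast to a unique invariant measure. Their proof computes the linear span of the measurement effects and then invokes the convergence theorem of Benoist, Fraas, Pautrat and Pellegrini. We give a short proof of the full statement that uses neither. The randomization makes areas contract on average. As a result, the Markov operator turns a Lipschitz function into a quadratic form, up to an exponentially small error, and on quadratic forms it acts as the channel does. We also give short proofs of their regularity and symmetry theorems.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A quantum trajectory is the Markov chain followed by the state of a system that interacts with a sequence of probes, each of which is then measured. Its average evolution is a quantum channel $\Phi$. Maassen and K\"ummerer \cite{MK06} found the condition under which mixed states become pure along the trajectory. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} proved that this purification condition and the irreducibility of $\Phi$ give a unique invariant measure, with exponential convergence in Wasserstein distance.

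Purification depends on the basis in which the probes are measured. Benoist, Lill and Vogel \cite{BLV26} proved that it always holds, for irreducible $\Phi$, when that basis is drawn at random in a non-singular way. Their main theorem on the invariant measure follows in two stages. They first identify the whole linear span of the effects of long measurement records, through the Choi matrices of the powers of $\Phi$, and deduce purification \cite[Lemmas~B.1 and~5.2]{BLV26}. They then apply \cite[Theorem~1.1]{BFPP19}. The proof of that result uses the convergence of a matrix-valued martingale, an analysis of its limit through polar decompositions, maximum likelihood estimators, and a total variation bound for the shifted record.

\medskip
In this article we replace both stages by three short lemmas, each about finitely many steps of the chain.
\begin{enumerate}
\item Every plane in $\cc^d$ has an orthonormal basis which, with positive probability, is no longer orthogonal after $N$ steps (Lemma~\ref{lem:overlap}). Purification is an immediate consequence.
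\item By the Cauchy--Schwarz inequality, areas therefore contract on average (Lemma~\ref{lem:area}).
\item The state can thus be replaced by the longest column of the accumulated matrix product. This turns the evolution of a Lipschitz function into a quadratic form (Lemma~\ref{lem:quadratic}).
\end{enumerate}
Quadratic forms evolve under $\Phi$, so the theorem reduces to the convergence of the powers of $\Phi$. No measure on infinite records and no martingale is needed. Besides the Krylov--Bogolyubov theorem and Kantorovich--Rubinstein duality, we use only the Perron--Frobenius theorem for channels \cite{EHK78}, which both earlier stages also use. We include its proof.

\medskip
Several ingredients have earlier sources. The passage from non-singularity to informational completeness, by way of the zero set of a polynomial, is taken from \cite{BLV26}. The submultiplicativity of mean areas and the idea of estimating the state from the record alone come from \cite{BFPP19}. Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite{BAGG26} simplified the theorem of \cite{MK06} and obtained exponential purification by a Lyapunov argument. Lemma~\ref{lem:area} is close to their estimate, which also rests on Cauchy--Schwarz and compactness, but they take the purification condition as a hypothesis and study purity and filter stability. A direct comparison of records gives Wasserstein convergence in \cite[Theorem~6.1]{ZYZCW26} for Clifford-driven trajectories, where two-design identities are available. Finally, the first half of Lemma~\ref{lem:overlap} says that a high power of an irreducible channel has no perfectly correctable qubit. See \cite{SRD24} for general results of this type, and \cite{MMZ10} for the link between error correction and purification. Our contribution is the direct route through these ideas, in particular the use of a single overlap in Lemma~\ref{lem:overlap} and the reduction to quadratic forms in Lemma~\ref{lem:quadratic}.

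\medskip
Section~\ref{sec:setup} fixes the notation and the assumptions, and Section~\ref{sec:main} states the results. The main theorem is proved in Sections~\ref{sec:pur} and~\ref{sec:conv}. Sections~\ref{sec:reg} and~\ref{sec:sym} treat the regularity and symmetry theorems of \cite{BLV26}, and Section~\ref{sec:example} gives an example concerning the hypothesis of the former. Neither topic is needed for the main theorem. Appendix~\ref{app:PF} proves the Perron--Frobenius theorem.

\section{Setup and assumptions}\label{sec:setup}

We take $d\geq2$, the case $d=1$ being trivial. Scalar products are linear in the second argument, and matrices carry the operator norm. Let $v_1,\dots,v_k\in M_d(\cc)$ satisfy $\sum_i v_i^*v_i=\id$, and put
$$\Phi(X)=\sum_{i=1}^k v_i^*Xv_i,\qquad \Phi^*(\rho)=\sum_{i=1}^k v_i\rho v_i^*.$$
Being completely positive and unital, $\Phi$ is a contraction. For $u\in U(k)$ let $v(u)=\sum_i u_{1i}v_i$. Throughout, $\mu$ is a finite Borel measure on $U(k)$ such that
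$$\int v(u)^*Xv(u)\dd\mu(u)=\Phi(X)\qquad\text{for all }X\in M_d(\cc).$$
This covers all the randomizations of \cite[Section~2]{BLV26}, including the Haar measure $\mu_\unif$ of total mass $k$. We write $\mu^n$ for $\mu^{\otimes n}$ and regard
$$w_n=v(u_n)\dotsb v(u_1)$$
as a function on $U(k)^n$. Then $\int w_n^*w_n\dd\mu^n=\Phi^n(\id)=\id$.

The ray of a vector $x\neq0$ is denoted by $\hat x\in\pcd$, and $\nu_\unif$ is the uniform probability measure on $\pcd$. The area spanned by two vectors and the distance between two rays are
$$\|x\wedge y\|=\big(\|x\|^2\|y\|^2-|\langle x,y\rangle|^2\big)^{1/2},\qquad \dist(\hat x,\hat y)=\frac{\|x\wedge y\|}{\|x\|\,\|y\|}\leq 1.$$
Let $W_1$ be the associated Wasserstein distance of order one.

The quantum trajectory is the Markov chain on $\pcd$ whose kernel $\Pi$ and its powers are given by
\begin{equation}\label{eq:kernel}
\Pi^nf(\hat x)=\int f(\widehat{w_nx})\,\|w_nx\|^2\dd\mu^n,\qquad \|x\|=1.
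\end{equation}
The integrand is taken to be $0$ where $w_nx=0$. For a matrix $A$, define the quadratic form $q_A(\hat x)=\langle x,Ax\rangle$, where $\|x\|=1$. By \eqref{eq:kernel},
\begin{equation}\label{eq:forms}
\Pi q_A=q_{\Phi(A)}.
\end{equation}

\begin{definition}
The measure $\mu$ is non-singular if $\mu_\unif(\supp\mu)>0$. The channel $\Phi$ is irreducible if $v_1,\dots,v_k$ have no common invariant subspace other than $\{0\}$ and $\cc^d$.
\end{definition}

In \cite{BLV26}, irreducibility means that some power of $\id+\Phi$ sends every non-zero $X\geq0$ to a positive definite matrix. The two definitions are equivalent, and the direction we need is immediate. If $E$ is a non-trivial invariant subspace and $Q$ projects onto $E^\perp$, then $\langle x,(\id+\Phi)^n(Q)x\rangle=0$ for all $x\in E$ and all $n$.

We use the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EHK78} in the following form.

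\begin{proposition}\label{prop:PF}
Let $\Phi$ be irreducible. There are an integer $m\in\{1,\dots,d\}$, called the period, orthogonal projectors $P_j$ and density matrices $\rho_j$ indexed by $j\in\mathbb Z/m\mathbb Z$, and constants $c>0$, $\lambda\in(0,1)$, such that $\sum_jP_j=\id$, $\Phi(P_j)=P_{j-1}$ and
\begin{equation}\label{eq:PF}
\Big\|\Phi^{mn}(X)-\sum_j\tr(\rho_jX)P_j\Big\|\leq c\lambda^n\|X\|\qquad\text{for all }n\geq0,\ X\in M_d(\cc).
\end{equation}
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{Uniqueness of the invariant measure}
The main theorem and its companion on purification are Theorems~3.1 and~3.3 of \cite{BLV26}.

\begin{theorem}\label{thm:main}
Let $\Phi$ be irreducible, with period $m\in\{1,\dots,d\}$, and let $\mu$ be non-singular. Then $\Pi$ has exactly one invariant probability measure $\nu_\inv$. There are $C>0$ and $\gamma\in[0,1)$ such that, for every probability measure $\nu$ on $\pcd$ and every $n\in\nn$,
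$$W_1\Big(\frac1m\sum_{l=0}^{m-1}\nu\Pi^{mn+l},\ \nu_\inv\Big)\leq C\gamma^n.$$
\end{theorem}

\begin{theorem}\label{thm:pur}
Under the same assumptions, $\mu$ purifies. That is, if an orthogonal projector $\pi$ satisfies $\pi w_n^*w_n\pi=\|w_n\pi\|^2\pi$ $\mu^n$-almost everywhere for every $n\in\nn$, then its rank is at most one.
\end{theorem}

\subsection{Regularity and symmetries}
The other main results of \cite{BLV26} are its Theorems~3.5, 3.6 and~3.11. For $z\in\cc^k$ put $a(z)=\sum_iz_iv_i$. Following \cite{BLV26}, call $\Phi$ \emph{multiplicatively primitive} if for each $x\neq0$ there is $p\in\nn$ for which the map
\begin{equation}\label{eq:F}
F:(\cc^k)^p\to\cc^d,\qquad F(z^{(1)},\dots,z^{(p)})=a(z^{(p)})\dotsb a(z^{(1)})x,
\end{equation}
is onto. Such a channel is clearly irreducible. Also, $\mu\gg\mu_\unif$ implies that $\mu$ is non-singular.

\begin{theorem}\label{thm:reg}
Let $\Phi$ be multiplicatively primitive and $\mu\gg\mu_\unif$. Then the chain is $\nu_\unif$-irreducible: for every $\hat x$ and every Borel set $S$ with $\nu_\unif(S)>0$, there is $p$ with $\Pi^p(\hat x,S)>0$. Moreover $\nu_\inv\gg\nu_\unif$. If in addition $v(u)$ is invertible $\mu$-almost everywhere, then $\nu_\inv$ and $\nu_\unif$ are equivalent.
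\end{theorem}

\begin{theorem}\label{thm:sym}
Let $\Phi$ be irreducible and $\mu=\mu_\unif$. If $U\in U(d)$ satisfies $\Phi(U^*XU)=U^*\Phi(X)U$ for all $X$, then the map $\hat x\mapsto\widehat{Ux}$ preserves $\nu_\inv$.
\end{theorem}

\section{Proof of the main results}\label{sec:proofs}

In Sections~\ref{sec:pur} and~\ref{sec:conv}, $\Phi$ is irreducible and $\mu$ is non-singular. A plane is a complex subspace of dimension two.

\subsection{Purification: Proof of Theorem~\ref{thm:pur}}\label{sec:pur}

\begin{lemma}\label{lem:overlap}
There is $N\in\nn$ such that every plane in $\cc^d$ has an orthonormal basis $x,y$ for which $\langle w_Nx,w_Ny\rangle\neq0$ on a set of positive $\mu^N$-measure.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projector onto the plane, and choose $j$ with $\tr(\pi P_j)\geq2/m$. Let $e,e'$ be an orthonormal basis of the plane that diagonalizes $\pi P_j\pi$. The orthonormal vectors $x=(e+e')/\sqrt2$ and $y=(e-e')/\sqrt2$ satisfy
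$$\|P_jx\|^2=\|P_jy\|^2=\tfrac12\tr(\pi P_j)\geq 1/m.$$
For a word $I=(i_1,\dots,i_N)$ write $v_I=v_{i_N}\dotsb v_{i_1}$. Summing over words of length $N$,
$$\sum_{I,J}|\langle v_Ix,v_Jy\rangle|^2=\tr\Big[\Phi^{*N}(|x\rangle\langle x|)\,\Phi^{*N}(|y\rangle\langle y|)\Big].$$
Let $N\to\infty$ along multiples of $m$. By the dual form of \eqref{eq:PF}, the right side converges, uniformly in the unit vectors $x,y$, to
$$\sum_{i,l}\|P_ix\|^2\|P_ly\|^2\tr(\rho_i\rho_l)\ \geq\ \frac{\tr(\rho_j^2)}{m^2}\ \geq\ \frac1{m^2d}.$$
We can therefore fix $N$, independent of the plane, such that the numbers $\langle v_Ix,v_Jy\rangle$ are not all zero.

Next, we claim that
\begin{equation}\label{eq:span}
\text{the matrices }(\overline{u_{1i}}\,u_{1l})_{i,l},\quad u\in\supp\mu,\quad\text{span }M_k(\cc).
\end{equation}
Otherwise, for some matrix $B\neq0$, the function $z\mapsto\langle z,Bz\rangle$ vanishes at the first row of every $u\in\supp\mu$. By polarization this function is a non-zero polynomial on $\mathbb R^{2k}$, so its zeros form a cone of Lebesgue measure zero. The first row of a Haar unitary is uniform on the sphere, so $\mu_\unif(\supp\mu)=0$, a contradiction.

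Now $w_N=\sum_Iz_Iv_I$ with $z_I=(u_1)_{1i_1}\dotsb(u_N)_{1i_N}$, and hence
$$\langle w_Nx,w_Ny\rangle=\sum_{I,J}\overline{z_I}\,z_J\,\langle v_Ix,v_Jy\rangle.$$
As $(u_1,\dots,u_N)$ ranges over $(\supp\mu)^N$, the matrices $(\overline{z_I}z_J)_{I,J}$ are the $N$-fold tensor products of those in \eqref{eq:span}, so they span $M_k(\cc)^{\otimes N}$. Thus $\langle w_Nx,w_Ny\rangle$ is non-zero at some point of $(\supp\mu)^N$. By continuity it is non-zero on a neighbourhood of that point, which has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pur}]
The assumption on $\pi$ gives $\langle w_Nx,w_Ny\rangle=0$ almost everywhere, for every orthonormal pair $x,y$ in its range. By Lemma~\ref{lem:overlap}, that range contains no plane.
\end{proof}

\subsection{Convergence: Proof of Theorem~\ref{thm:main}}\label{sec:conv}
For $x,y\in\cc^d$ put
$$g_n(x,y)=\int\|w_nx\wedge w_ny\|\dd\mu^n,\qquad\delta_n=\max\{g_n(x,y):x,y\text{ orthonormal}\}.$$
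The maximum exists because $g_n$ is continuous and the orthonormal pairs form a compact set. A linear substitution in the pair $(x,y)$ multiplies $g_n(x,y)$ and $\|x\wedge y\|$ by the modulus of its determinant. Hence $g_n$ takes the same value on all orthonormal bases of a given plane, and
\begin{equation}\label{eq:area}
g_n(x,y)\leq\delta_n\|x\wedge y\|\qquad\text{for all }x,y\in\cc^d.
\end{equation}

\begin{lemma}\label{lem:area}
The sequence $(\delta_n)$ tends to zero exponentially fast.
\end{lemma}

\begin{proof}
For orthonormal $x,y$, the Cauchy--Schwarz inequality gives
$$g_n(x,y)\leq\int\|w_nx\|\,\|w_ny\|\dd\mu^n\leq1.$$
For $n=N$ and the basis provided by Lemma~\ref{lem:overlap}, the first inequality is strict. Every plane has such a basis, so $\delta_N<1$. By Fubini's theorem and \eqref{eq:area},
$$g_{n+p}(x,y)=\int g_p(w_nx,w_ny)\dd\mu^n\leq\delta_p\,g_n(x,y).$$
Thus $\delta_{n+p}\leq\delta_n\delta_p$, and so $\delta_n\leq\delta_N^{\lfloor n/N\rfloor}$ for $n\geq N$.
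\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $f:\pcd\to[-1,1]$ be $1$-Lipschitz and let $n\in\nn$. There is a Hermitian matrix $A$ with $\|A\|\leq1$ such that
$$\|\Pi^nf-q_A\|_\infty\leq d^{3/2}\delta_n.$$
\end{lemma}

\begin{proof}
Let $\xi$ be the longest of the columns $w_ne_1,\dots,w_ne_d$ of $w_n$, taking the first in case of a tie. Set
$$A=\int f(\hat\xi)\,w_n^*w_n\dd\mu^n,$$
the integrand being $0$ where $w_n=0$. Then $-\id\leq A\leq\id$, and $q_A(\hat x)=\int f(\hat\xi)\|w_nx\|^2\dd\mu^n$ for every unit vector $x$. The Hilbert--Schmidt norm of $w_n$ is at most $\sqrt d\,\|\xi\|$, so $\|w_nx\|\leq\sqrt d\,\|\xi\|$. Wherever $w_nx\neq0$, we get
$$\big|f(\widehat{w_nx})-f(\hat\xi)\big|\,\|w_nx\|^2\leq\frac{\|w_nx\|}{\|\xi\|}\,\|w_nx\wedge\xi\|\leq\sqrt d\,\sum_{i=1}^d\|w_nx\wedge w_ne_i\|.$$
Integrating, and using \eqref{eq:kernel} and \eqref{eq:area}, gives the claim.
\end{proof}

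\begin{proof}[Proof of Theorem~\ref{thm:main}]
For continuous $f$, the function $y\mapsto f(\hat y)\|y\|^2$ extends continuously by $0$ at the origin, so $\Pi f$ is continuous. As $\pcd$ is compact, the Krylov--Bogolyubov theorem provides an invariant probability measure $\nu_\inv$.

Put $T_n=\frac1m\sum_{l=0}^{m-1}\Pi^{mn+l}$. Given $n\in\nn$, let $r=\lfloor n/2\rfloor$ and $s=n-r$, so that $T_n=T_r\Pi^{ms}$. Let $f:\pcd\to[-1,1]$ be $1$-Lipschitz, and let $q_A$ be the approximation of $\Pi^{ms}f$ from Lemma~\ref{lem:quadratic}. By \eqref{eq:forms}, $T_rq_A$ is the quadratic form of the matrix $\frac1m\sum_{l=0}^{m-1}\Phi^l(\Phi^{mr}(A))$. Since $\Phi$ is a contraction and $\sum_{l=0}^{m-1}\Phi^l(P_j)=\id$ for each $j$, \eqref{eq:PF} shows that this matrix is within $c\lambda^r$ of $t\,\id$, where $t=\frac1m\sum_j\tr(\rho_jA)$. Therefore $T_nf$ is nearly constant:
$$\|T_nf-t\|_\infty\leq\varepsilon_n:=c\lambda^r+d^{3/2}\delta_{ms}.$$
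For any probability measure $\nu$, the invariance of $\nu_\inv$ now gives
$$\big|(\nu T_n)(f)-\nu_\inv(f)\big|=\big|\nu(T_nf)-\nu_\inv(T_nf)\big|\leq2\varepsilon_n.$$
By Kantorovich--Rubinstein duality \cite[Theorem~1.14]{Vil03}, $W_1(\nu T_n,\nu_\inv)$ is the supremum of the left side over all $1$-Lipschitz $f$. The restriction $|f|\leq1$ is harmless, because $\pcd$ has diameter one and constants cancel. Hence
$$W_1(\nu T_n,\nu_\inv)\leq2\varepsilon_n,$$
and $\varepsilon_n$ decays exponentially by Lemma~\ref{lem:area}. If $\nu$ is invariant, then $\nu T_n=\nu$, and letting $n\to\infty$ gives $\nu=\nu_\inv$.
\end{proof}

\begin{remark}
Non-singularity was used only to obtain \eqref{eq:span}, which is the informational completeness of the probe measurement. Both theorems therefore hold under \eqref{eq:span} alone, in agreement with \cite[Lemma~5.2]{BLV26}.
\end{remark}

\subsection{Regularity: Proof of Theorem~\ref{thm:reg}}\label{sec:reg}
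The argument of \cite{BLV26} reduces $\nu_\unif$-irreducibility to the case of balls. Since a set of positive measure need not contain a ball, we use Sard's theorem instead.

Fix a unit vector $x$ and let $F$ be the surjection \eqref{eq:F}. If $\nu_\unif(S)>0$, the cone $\Gamma=\{y\neq0:\hat y\in S\}$ has positive Lebesgue measure. By Sard's theorem, almost every point of $\cc^d$ is a regular value of $F$. So there is a regular value $y$ all of whose neighbourhoods meet $\Gamma$ in positive measure. Near a preimage of $y$, the map $F$ is a linear projection in suitable coordinates. By Fubini's theorem, $F^{-1}(\Gamma)$ has positive Lebesgue measure. This set is unchanged when the arguments of $F$ are rescaled separately, so it meets the product of the $p$ unit spheres in positive measure. Thus the set $\{w_px\in\Gamma\}$ has positive measure for $\mu_\unif^p$, and hence for $\mu^p$. By \eqref{eq:kernel}, $\Pi^p(\hat x,S)>0$. Since $\hat x$ was arbitrary,
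$$\nu_\inv(S)=\int\sum_{p\geq1}2^{-p}\,\Pi^p(\hat x,S)\dd\nu_\inv(\hat x)>0,$$
so $\nu_\inv\gg\nu_\unif$.

For the last assertion we use part of the pure-type argument of \cite[Lemma~5.5]{BLV26}, which goes back to \cite{BL85}. The absolutely continuous part $\nu_{\rm ac}$ of $\nu_\inv$ is non-zero, because $\nu_\inv\gg\nu_\unif$. Invertible matrices act on $\pcd$ by diffeomorphisms, so $\nu_{\rm ac}\Pi$ is absolutely continuous. It is bounded by $\nu_\inv\Pi=\nu_\inv$, and therefore by $\nu_{\rm ac}$. The two measures have equal mass, so $\nu_{\rm ac}\Pi=\nu_{\rm ac}$. Uniqueness gives $\nu_\inv=\nu_{\rm ac}$.\qed

\subsection{Symmetries: Proof of Theorem~\ref{thm:sym}}\label{sec:sym}
By assumption, $(Uv_iU^*)_{i=1}^k$ is again a Kraus family of $\Phi$. Two Kraus families of the same length differ by a unitary matrix \cite[Theorem~8.2]{NC00}, so $Uv_iU^*=\sum_lh_{il}v_l$ for some $h\in U(k)$. This gives $Uv(u)=v(uh)U$. By \eqref{eq:kernel} and the invariance of $\mu_\unif$ under $u\mapsto uh$, the kernel $\Pi$ commutes with the action of $U$. The image of $\nu_\inv$ under $U$ is therefore invariant, and it equals $\nu_\inv$ by Theorem~\ref{thm:main}.\qed

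\section{An example}\label{sec:example}

A channel is primitive if one of its powers sends every non-zero $X\geq0$ to a positive definite matrix. It is asked in \cite{BLV26} whether primitivity implies multiplicative primitivity, and whether the latter is needed in Theorem~\ref{thm:reg}. In dimension four, primitivity is not enough for either purpose.

On $\cc^2\otimes\cc^2$, define four Kraus operators by
$$v_{ij}(x\otimes y)=2^{-1/2}\langle e_j,x\rangle\,y\otimes e_i,\qquad i,j\in\{1,2\}.$$
Their products of length two are the sixteen matrix units divided by $2$. So $\Phi^2(X)=\frac14\tr(X)\id$, and $\Phi$ is primitive. However, every linear combination of the $v_{ij}$ maps product vectors to product vectors, so $\Phi$ is not multiplicatively primitive. The product states form a closed absorbing set of $\nu_\unif$-measure zero. Thus for $\mu=\mu_\unif$ the chain is not $\nu_\unif$-irreducible, and by Theorem~\ref{thm:main} the measure $\nu_\inv$ is carried by this null set.

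\appendix
\section{The Perron--Frobenius theorem}\label{app:PF}

We give a version of the classical proof of Proposition~\ref{prop:PF}; see \cite{EHK78} and \cite[Chapter~6]{Wol12}.

Write $\Phi(X)=V^*(X\otimes\id)V$, where $Vx=\sum_iv_ix\otimes e_i$ is an isometry. Suppose that $\Phi(X)=\theta X$ with $|\theta|=\|X\|=1$, and let $E=\ker(\id-X^*X)\neq\{0\}$. For $x\in E$,
$$\|x\|=\|V^*(X\otimes\id)Vx\|\leq\|(X\otimes\id)Vx\|\leq\|Vx\|=\|x\|,$$
so both inequalities are equalities. The second equality shows that $v_ix\in E$ for all $i$. By irreducibility $E=\cc^d$, so $X$ is unitary. The first equality shows that $(X\otimes\id)Vx$ lies in the range of $V$, so it equals $V\Phi(X)x=\theta VXx$. In other words, $Xv_i=\theta v_iX$ for all $i$. Conversely, these relations imply $\Phi(X)=\theta X$.

It follows that the eigenvalues of modulus one are closed under multiplication. They are finite in number, so they are the $m$-th roots of unity for some $m$. Each corresponding eigenspace has dimension one, since its non-zero elements are invertible while every plane of complex matrices contains a non-zero singular one. Let $Z$ be a unitary eigenvector for $\omega=e^{2\pi\mathrm i/m}$. Then $Z^m$ is fixed by $\Phi$, hence scalar, and we may assume $Z^m=\id$. The spectral projectors $P_j=\frac1m\sum_{l=0}^{m-1}\omega^{-jl}Z^l$ of $Z$ sum to $\id$ and satisfy $\Phi(P_j)=P_{j-1}$. In particular none of them vanishes, so $m\leq d$.

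As $\Phi$ is a contraction, its eigenvalues of modulus one have no non-trivial Jordan blocks, and all other eigenvalues lie inside the unit disc. So $\Phi^{mn}$ converges exponentially fast to a projection onto the span of the $Z^l$, which is the span of the $P_j$. The limit is positive and unital. It therefore has the form $X\mapsto\sum_j\tr(\rho_jX)P_j$ with density matrices $\rho_j$.\qed

\end{document}
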